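\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title[Horoconvexity and the Busemann-Petty problem]
{Horoconvexity is the exact threshold\\ for the Busemann-Petty problem\\ in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaskin showed that the $k$-dimensional central sections of symmetric convex bodies in $\Hy^n$ do
not compare their volumes, for any $2\le k<n$. We find how much convexity is needed to restore the
Euclidean theory. For bodies with boundary curvature at least $\lambda$, the answer to the lower
dimensional Busemann-Petty problem is affirmative if and only if $\lambda\ge1$ and $k\le3$. For
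$\lambda\ge1$, that is, for horoconvex bodies, hyperplane sections compare volumes up to an absolute
constant. For $\lambda<1$ no constant works, in any dimension and for any $k\ge2$, and the volume
can be exponential in the size of the largest section.
\end{abstract}

\maketitle

\section{Introduction}

Let $2\le k<n$, and suppose that two origin-symmetric convex bodies satisfy
\begin{equation}\label{eqn:sections}
\vol_k(K\cap H)\le \vol_k(L\cap H)
\end{equation}
for all $k$-dimensional planes $H$ through the origin. Must $K$ have the smaller volume? In $\R^n$
this is the lower dimensional Busemann-Petty problem, and it is now settled. The answer is negative
for $k\ge4$ (Bourgain and Zhang \cite{BZ}, see also \cite{K}, \cite{RZ}) and affirmative for
$k=2,3$ (Gardner \cite{G} and Zhang \cite{Zh2} for $n\le4$; Lin, Liu and Xiong \cite{LLX} for all
$n$). Moreover, by the slicing theorem of Klartag and Lehec \cite{KL}, hyperplane sections compare
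volumes up to an absolute constant (see \cite{MP}).

In the hyperbolic space $\Hy^n$ the answer is negative for every $k\ge2$, as was shown by Yaskin
\cite{Y1}, \cite{Y2}. However, Euclidean convexity has more than one hyperbolic counterpart. A
Euclidean half-space is a limit of large balls, and in $\Hy^n$ such a limit is a horoball.
Intersections of horoballs are called horoconvex. Convex and horoconvex bodies are the cases
$\lambda=0$ and $\lambda=1$ of $\lambda$-convex bodies, whose boundaries have curvature at least
$\lambda$.

In this paper we solve the problem for $\lambda$-convex bodies, for all $n$, $k$ and $\lambda$. Let
$C(n,k,\lambda)\in[1,\infty]$ be the least constant such that (\ref{eqn:sections}) implies
$$\vol_n(K)\le C(n,k,\lambda)\,\vol_n(L)$$
for all origin-symmetric $\lambda$-convex bodies $K,L$ in $\Hy^n$. Our main result, Theorem
\ref{Thm:main}, says that
$$
\begin{array}{ll}
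C(n,k,\lambda)=1, & \mbox{if } \lambda\ge1 \mbox{ and } k=2,3,\\[2pt]
1<C(n,k,\lambda)\le c^{\,n(n-k)/k},\quad & \mbox{if } \lambda\ge1 \mbox{ and } k\ge4,\\[2pt]
C(n,k,\lambda)=\infty, & \mbox{if } 0\le\lambda<1,
\end{array}
$$
where $c$ is an absolute constant. In particular, $C(n,n-1,1)\le c^2$ for all $n$. So all three
Euclidean results quoted above hold for horoconvex bodies, while no comparison at all survives below
$\lambda=1$. The transition is abrupt. The largest volume of a body with sections at most $S$ grows
like a power of $S$ for $\lambda=1$, and exponentially for every $0<\lambda<1$ (Theorem
\ref{Thm:growth}). We also show that, for bodies in the centered ball of radius $R$,
three-dimensional sections compare volumes if and only if $\tanh R\le\lambda$ (Theorem
\ref{Thm:radius}).

The affirmative results are deduced from the Euclidean theorems of \cite{G}, \cite{LLX} and
\cite{KL}, by passing to a model of $\Hy^n$ in which horoconvex bodies are convex and volumes of all
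dimensions have the same density. The examples for $\lambda<1$ are neighborhoods of convex hulls of
random trees. We do not determine the exact value of $C(n,k,1)$ for $k\ge4$, nor the critical radius
for $k=2$.

\section{Hyperbolic geometry}

The facts in this section are elementary; see \cite{R} for background. For $X=(x_0,x)$ and
$Y=(y_0,y)$ in $\R\times\R^n$ put $\langle X,Y\rangle=-x_0y_0+x\cdot y$. Then
$$\Hy^n=\{X:\ x_0=\sqrt{1+|x|^2}\},\qquad \cosh d(X,Y)=-\langle X,Y\rangle .$$
The origin is $O=(1,0)$, and $B_R$ is the closed hyperbolic ball of radius $R$ about $O$. If
$\langle U,U\rangle=1$, then $\langle X,U\rangle$ is the hyperbolic sine of the signed distance from
$X$ to the hyperplane $\{\langle \cdot,U\rangle=0\}$.

Unless another model is named, {\it we identify the point $X\in\Hy^n$ with $x\in\R^n$}. Then
$|x|=\sinh d(O,X)$. Likewise, the Euclidean distance from $x$ to a line through the origin is the
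hyperbolic sine of the hyperbolic distance. The totally geodesic $k$-planes through $O$ are the
linear subspaces $H\in G(n,k)$, and
\begin{equation}\label{eqn:volume}
\vol_k(K\cap H)=\int_{K\cap H}w(x)\,dx,\qquad w(x)=\frac1{\sqrt{1+|x|^2}},
\end{equation}
for all $1\le k\le n$, because $\sinh^{k-1}r\,dr=s^{k-1}(1+s^2)^{-1/2}ds$ for $s=\sinh r$. We
reserve $\vol$ for hyperbolic volume and write $|K|$ for Lebesgue measure. Up to a factor of $2$,
the image of a body in this model is the auxiliary body $M$ of \cite{Y2}.

A {\it body} is a compact set with non-empty interior. The word convex refers to the hyperbolic
metric, and a set that is convex as a subset of $\R^n$ is called {\it e-convex}. For a star body
$K\subset\R^n$ we write $\|x\|_K$ for its Minkowski functional and $\rho_K=\|\cdot\|_K^{-1}$ for
its radial function.

Let $\lambda\ge0$, let $P\in\Hy^n$, and let $N$ be a unit tangent vector at $P$. Put
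\begin{align*}
D_\lambda(P,N)&=\{X:\ \langle X,N-\lambda P\rangle\le\lambda\}\\
&=\{X:\ \langle X,N\rangle+\lambda(\cosh d(X,P)-1)\le0\}.
\end{align*}
These sets are convex and decrease as $\lambda$ grows. The boundary of $D_\lambda(P,N)$ passes
through $P$ with outer normal $N$, and all its principal curvatures equal $\lambda$. For $\lambda=1$
we get a horoball, and for $\lambda=\coth\varrho$ a ball of radius $\varrho$. For
$\lambda=\tanh\delta$ we get the $\delta$-neighborhood of a half-space,
\begin{equation}\label{eqn:equidistant}
\{X:\ \langle X,U\rangle\le\sinh\delta\},\qquad U=(\cosh\delta)\,N-(\sinh\delta)\,P .
\end{equation}

\begin{Def}
A body $K$ is {\rm $\lambda$-convex} if for every $P\in\partial K$ there is a unit tangent vector
$N$ at $P$ with $K\subset D_\lambda(P,N)$. A $1$-convex body is called {\rm horoconvex}.
\end{Def}

See \cite{BGR} for this notion. A $\lambda$-convex body is the intersection of its supporting sets
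$D_\lambda(P,N)$, and hence is convex. Indeed, the segment from an interior point $Z$ to a point
$Y\notin K$ contains some $P\in\partial K$, and $\langle Z,N\rangle<0$ forces
$\langle Y,N\rangle>0$.

\begin{Lem}\label{Lem:econvex}
Let $K$ be $\lambda$-convex. If $\lambda\ge1$, or if $K\subset B_R$ and $\tanh R\le\lambda$, then
$K$ is e-convex.
\end{Lem}

\begin{proof}
Let $D_\lambda(P,N)$ support $K$, let $r=d(O,P)$, and write $N-\lambda P=(a_0,a)$. The hyperplane
through $P$ orthogonal to $N$ is at distance at most $r$ from $O$. Therefore
$$a_0=-\langle O,N\rangle-\lambda\cosh r\le\sinh r-\lambda\cosh r\le0 .$$
Thus $D_\lambda(P,N)=\{x:\ a\cdot x+|a_0|\sqrt{1+|x|^2}\le\lambda\}$ is e-convex, and so is $K$.
\end{proof}

The next lemma is a form of the known fact that the circumradius of a horoconvex body exceeds its
inradius by at most $\log2$ (cf. \cite{BM}).

\begin{Lem}\label{Lem:density}
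Let $K$ be origin-symmetric and horoconvex, and let $B_r$ be the largest centered ball in $K$. Then
$w\ge e^{-r}$ on $K$, and $w\le 2e^{-r}$ outside the interior of $K$.
\end{Lem}

\begin{proof}
Let $P=(\cosh r,(\sinh r)u)\in\partial K$, where $|u|=1$. Since $B_r\subset K$, the normal at $P$
is $N=(\sinh r,(\cosh r)u)$, and $D_1(P,N)=\{x_0+x\cdot u\le e^r\}$. Applying this to $x$ and $-x$
gives $x_0\le e^r$ on $K$. Outside the interior of $K$ we have $x_0\ge\cosh r\ge e^r/2$. It remains
to note that $w=1/x_0$.
\end{proof}

The last three lemmas will be used to construct counterexamples.

\begin{Lem}\label{Lem:parallel}
For $\delta>0$, the closed $\delta$-neighborhood of a compact convex set $M\subset\Hy^n$ is
$(\tanh\delta)$-convex.
\end{Lem}

\begin{proof}
Let $P$ be a boundary point of the neighborhood, $Q$ its nearest point in $M$, and $U$ the unit
vector at $Q$ pointing to $P$. Then $M\subset\{\langle X,U\rangle\le0\}$, so the neighborhood lies
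in $\{\langle X,U\rangle\le\sinh\delta\}$. This is the set (\ref{eqn:equidistant}) for
$P=(\cosh\delta)Q+(\sinh\delta)U$ and $N=(\sinh\delta)Q+(\cosh\delta)U$.
\end{proof}

\begin{Lem}\label{Lem:hull}
Let $\Sigma\subset\Hy^n$ be finite, and let $T$ be the union of the segments $[O,Z]$, $Z\in\Sigma$.
Every point of the convex hull of $\Sigma$ is within distance $n$ of $T$.
\end{Lem}

\begin{proof}
Suppose that $X$ and $Y$ are within distance $a$ of $T$. Neighborhoods of segments are convex, so
the same holds for all points of $[O,X]$ and $[O,Y]$. Each side of a hyperbolic triangle lies within
distance $\log(1+\sqrt2)<1$ of the union of the other two. Hence $[X,Y]$ is within distance $a+1$
of $T$. By induction, the convex hull of $j+1$ points of $\Sigma$ is within distance $j$ of $T$. By
Carath\'eodory's theorem, applied in the Klein model $y=x/x_0$, it is enough to take $j=n$.
\end{proof}

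\begin{Lem}\label{Lem:open}
Let $0\le\lambda<\lambda'$, and let $L$ be an origin-symmetric $\lambda'$-convex body with smooth
radial function. If $\rho_K$ is sufficiently close to $\rho_L$ in $C^2(S^{n-1})$, then $K$ is
$\lambda$-convex.
\end{Lem}

\begin{proof}
Let $X_K(\theta)$ be the boundary point of $K$ in the direction $\theta$, let $N_K(\theta)$ be the
outer unit normal there, and put
$$F_K(\theta,\theta')=\lambda-\langle X_K(\theta'),N_K(\theta)-\lambda X_K(\theta)\rangle .$$
For the body $L$ we have
$$F_L(\theta,\theta')\ge(\lambda'-\lambda)\big(\cosh d(X_L(\theta),X_L(\theta'))-1\big)
\ge a|\theta-\theta'|^2$$
with some $a>0$. As a function of $\theta'$, the difference $F_K-F_L$ vanishes at $\theta'=\theta$
together with its gradient, and its $C^2$ norm is small uniformly in $\theta$. By Taylor's formula,
$F_K\ge0$. So the convex set $D_\lambda(X_K(\theta),N_K(\theta))$ contains $\partial K$, and
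therefore contains $K$.
\end{proof}

\section{Sections of bodies in the Euclidean space}

Here we state the Euclidean results that we use. An origin-symmetric star body $K\subset\R^n$
belongs to the class $\mathcal Z_k$ (introduced by Zhang \cite{Zh1}, following Lutwak \cite{L}) if
there is a finite positive measure $\mu$ on $G(n,k)$ such that
\begin{equation}\label{eqn:Zhang}
\int_{S^{n-1}}f(\theta)\rho_K^{n-k}(\theta)\,d\theta
=\int_{G(n,k)}\int_{S^{n-1}\cap H}f(\theta)\,d\theta\,d\mu(H)
\end{equation}
for all $f\in C(S^{n-1})$. In polar coordinates this means that
\begin{equation}\label{eqn:Zhang2}
\int_{\R^n}\varphi(x)\|x\|_K^{k-n}\,dx=\int_{G(n,k)}\int_H\varphi(x)\,dx\,d\mu(H)
\end{equation}
for all Borel functions $\varphi\ge0$. The class contains the Euclidean ball and, by
(\ref{eqn:Zhang2}), is invariant under invertible linear maps. So it contains all centered
ellipsoids.

\begin{Thm}\label{Thm:LLX}
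Every origin-symmetric e-convex body in $\R^3$ belongs to $\mathcal Z_2$ {\rm (\cite{G})}. Every
origin-symmetric e-convex body in $\R^n$, $n\ge4$, belongs to $\mathcal Z_3$
{\rm (\cite[Theorem 3.3]{LLX})}.
\end{Thm}

\begin{Thm}\label{Thm:BZ}{\rm (\cite{BZ}, \cite{K}, \cite{RZ})}
For $4\le k<n$ there are origin-symmetric e-convex bodies $K_0,L_0\subset\R^n$ such that
$|K_0\cap H|\le|L_0\cap H|$ for all $H\in G(n,k)$, but $|K_0|>|L_0|$.
\end{Thm}

The following is the slicing theorem. The ellipsoid in it is a multiple of the ellipsoid of inertia.

\begin{Thm}\label{Thm:KL}{\rm (\cite{KL})}
There is an absolute constant $c_1$ such that for every origin-symmetric e-convex body
$K\subset\R^n$ some centered ellipsoid $E$ satisfies
$$\int_K\|x\|_E^2\,dx\le\frac{|K|}{49},\qquad |E|\le c_1^n|K| .$$
\end{Thm}

For a star body $L$ and $\xi\in S^{n-1}$, let $A_{L,\xi}(t)=|L\cap\{x\cdot\xi=t\}|$.

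\begin{Lem}\label{Lem:Fourier}
Let $L\subset\R^n$, $n\ge4$, be an origin-symmetric star body with $C^\infty$ radial function, and
suppose that $A_{L,\xi}''(0)>0$ for some $\xi$. Then there is an even function
$g\in C^\infty(S^{n-1})$ such that
$$\int_{S^{n-1}}\rho_L^{n-3}g\,d\theta>0,\qquad \int_{S^{n-1}\cap H}g\,d\theta\le0
\quad\mbox{for all } H\in G(n,3).$$
\end{Lem}

\begin{proof}
By \cite[Theorem 1]{GKS}, the Fourier transform of $\|x\|_L^{-n+3}$ is continuous on the sphere and
equals $-\pi(n-3)A_{L,\xi}''(0)<0$ at $\xi$. So $\|x\|_L^{-n+3}$ is not positive definite. The
existence of $g$ in this situation is \cite[Lemma 3.4]{Y2}, a version of \cite[Lemma 2]{Zh1}.
\end{proof}

\section{Main results}

We start with the affirmative results, in which $L$ need not be convex or symmetric. If
(\ref{eqn:sections}) holds for all $H\in G(n,k)$, then (\ref{eqn:volume}) and (\ref{eqn:Zhang2})
give
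\begin{equation}\label{eqn:test}
\int_K\|x\|_M^{k-n}w(x)\,dx\le\int_L\|x\|_M^{k-n}w(x)\,dx\qquad\mbox{for every } M\in\mathcal Z_k .
\end{equation}
The way we use this inequality in the first proposition goes back to Lutwak \cite{L} and Zvavitch
\cite{Zv}.

\begin{Prop}\label{Prop:affirmative}
Let $k\in\{2,3\}$ and $n>k$. Let $K\subset\Hy^n$ be an origin-symmetric body which is either
horoconvex, or $\lambda$-convex and contained in $B_R$ with $\tanh R\le\lambda$. If a compact set
$L$ satisfies (\ref{eqn:sections}) for all $H\in G(n,k)$, then
$$\vol_n(K)\le\vol_n(L).$$
Equality holds only if $K$ and $L$ differ by a set of measure zero.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:econvex}, $K$ is e-convex. Suppose first that $k=3$, or that $k=2$ and $n=3$.
Then $K\in\mathcal Z_k$ by Theorem \ref{Thm:LLX}, and (\ref{eqn:test}) with $M=K$ yields
$$\vol_n(L)-\vol_n(K)\ge\int_{\R^n}(\chi_K-\chi_L)(x)\left(\|x\|_K^{k-n}-1\right)w(x)\,dx .$$
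The integrand is non-negative, and it is positive almost everywhere on the symmetric difference of
$K$ and $L$. Both assertions follow.

If $k=2$ and $n\ge4$, apply this argument inside each three-dimensional subspace. We obtain
(\ref{eqn:sections}) for $k=3$, and that case has been treated.
\end{proof}

Next we adapt the Euclidean passage from slicing to volume comparison (cf. \cite{MP}). The point is
that, by Lemma \ref{Lem:density}, the density $w$ varies by a factor of at most $2$ on the boundary
of a horoconvex body.

\begin{Prop}\label{Prop:isomorphic}
There is an absolute constant $c$ with the following property. Let $2\le k<n$, let
$K\subset\Hy^n$ be origin-symmetric and horoconvex, and let a compact set $L$ satisfy
(\ref{eqn:sections}) for all $H\in G(n,k)$. Then
$$\vol_n(K)\le c^{\,n(n-k)/k}\,\vol_n(L).$$
\end{Prop}

\begin{proof}
Since $K$ is e-convex, Theorem \ref{Thm:KL} provides an ellipsoid $E$, and
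$|K\setminus E|\le|K|/49$ by Markov's inequality. Let $r$ be as in Lemma \ref{Lem:density}, so that
$e^{-r}|K|\le\vol_n(K)$. Note that
\begin{equation}\label{eqn:scaling}
w(y)\le w(sy)\le w(y)/s\qquad\mbox{for } 0<s\le1 .
\end{equation}
Hence $w(x)\le2e^{-r}\|x\|_K^{-1}$ on $K$. Since $\int_K\|x\|_K^{-2}dx=\frac n{n-2}|K|\le3|K|$, the
Cauchy-Schwarz inequality gives
$$\vol_n(K\setminus E)\le\frac{2\sqrt3}{7}\,e^{-r}|K|\le\frac12\vol_n(K).$$
Lemma \ref{Lem:density} also gives
$$\vol_n(E)\le\vol_n(K)+2e^{-r}|E|\le(1+2c_1^n)\vol_n(K).$$

Let $0<t\le1$. By polar coordinates and (\ref{eqn:scaling}),
\begin{align*}
\int_{tE}\|x\|_E^{k-n}w(x)\,dx
&=\int_{S^{n-1}}\rho_E^n(\theta)\int_0^ts^{k-1}w(s\rho_E(\theta)\theta)\,ds\,d\theta\\
&\le t^{k-1}\int_{S^{n-1}}\rho_E^n(\theta)\,w(\rho_E(\theta)\theta)\,d\theta
\le n\,t^{k-1}\vol_n(E).
\end{align*}
Now use (\ref{eqn:test}) with $M=E$. Its left side is at least $\vol_n(K\cap E)$. Splitting its
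right side into the parts outside and inside $tE$, we get
$$\frac12\vol_n(K)\le t^{k-n}\vol_n(L)+n(1+2c_1^n)\,t^{k-1}\vol_n(K).$$
Choose an absolute constant $c_2>1$ with $4n(1+2c_1^n)\le c_2^n$ for all $n$, and take
$t^{k-1}=c_2^{-n}$. Then $\vol_n(K)\le4c_2^{\,n(n-k)/(k-1)}\vol_n(L)$, and $c=4c_2^2$ works.
\end{proof}

For $\lambda<1$ we need a binary Cantor construction in which every hyperplane meets, on average,
only a bounded number of pieces per generation. We obtain it by a first moment argument. Random
Cantor sets with uniformly small sections are a familiar tool; see, for example, \cite{SS}. Below,
$\omega$ and $\eta$ are finite words in the letters $0,1$, and $|\omega|$ is the length of $\omega$.

\begin{Lem}\label{Lem:tree}
For every $n\ge3$ there is $\epsilon\in(0,1/20]$ such that for every $m\ge1$ one can find points
$z_\omega\in\R^{n-1}$, $0\le|\omega|\le m$, with the following properties. Here $Q_\omega$ is the
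closed Euclidean ball with center $z_\omega$ and radius $2\epsilon^{|\omega|}$.

{\rm (a)} $|z_\omega|\le1$, and $|z_\omega-z_\eta|\le\epsilon^{|\eta|}$ if $\eta$ is a prefix of
$\omega$.

{\rm (b)} The balls $Q_\omega$ with $|\omega|=m$ are pairwise disjoint.

{\rm (c)} Every affine hyperplane in $\R^{n-1}$ meets at most $5nm$ of the balls $Q_\omega$,
$0\le|\omega|\le m$.
\end{Lem}

\begin{proof}
Fix a unit vector $e\in\R^{n-1}$. For non-empty words $\omega$, let $\xi_\omega$ be independent
random vectors, uniformly distributed in the ball of radius $1/6$ about $e/3$ if $\omega$ ends in
$0$, and about $-e/3$ otherwise. Put $z_\emptyset=0$ and
$$z_{\eta i}=z_\eta+\epsilon^{|\eta|}\xi_{\eta i},\qquad i=0,1.$$
We have $|\xi_\omega|\le1/2$ and $|\xi_{\eta0}-\xi_{\eta1}|\ge1/3$. So for $\epsilon\le1/20$
property (a) holds, and $Q_{\eta0}$, $Q_{\eta1}$ are disjoint subsets of $Q_\eta$. This gives (b).

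A hyperplane that meets $Q_\emptyset$ has the form $\{z\cdot u=t\}$ with $|u|=1$, $|t|\le2$. Choose
a set $\mathcal N$ of at most $(5\epsilon^{-m})^n$ such pairs $(u',t')$ so that every $(u,t)$ is
within $\epsilon^m/2$ of one of them in both components. Let $s=5nm$ and suppose that (c) fails for
some hyperplane. The words whose balls meet it form a set closed under taking prefixes. So there are
a pair $(u',t')\in\mathcal N$ and a prefix-closed set $\mathcal T$ with exactly $s$ non-empty words
such that
\begin{equation}\label{eqn:near}
|z_\omega\cdot u'-t'|\le3\epsilon^{|\omega|}\qquad\mbox{for all } \omega\in\mathcal T .
\end{equation}

The number of possible $\mathcal T$ is at most the number of binary trees with $s+1$ vertices, which
is at most $4^{s+1}$. Fix $\mathcal T$ and $(u',t')$, and reveal the vectors $\xi_\omega$,
$\emptyset\ne\omega\in\mathcal T$, one at a time in order of increasing length. Given the earlier
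vectors, (\ref{eqn:near}) confines $\xi_\omega$ to a slab of width $6\epsilon$. This has probability
at most $a\epsilon$, where $a$ depends only on $n$. Choose $\epsilon\le1/20$ with
$4a\epsilon\le\sqrt\epsilon$. Then the probability that (c) fails is at most
$$(5\epsilon^{-m})^n\,4^{s+1}(a\epsilon)^s\le\epsilon^{s/2-nm-n}<1 .$$
Hence some choice of the vectors $\xi_\omega$ satisfies (c).
\end{proof}

\begin{Prop}\label{Prop:tree}
Let $2\le k<n$ and $0\le\lambda<1$. There are constants $a,A>0$, depending only on $n$ and
$\lambda$, and origin-symmetric $\lambda$-convex bodies $K_m\subset\Hy^n$, $m\ge1$, such that
$$\vol_n(K_m)\ge a\,2^m,\qquad \vol_k(K_m\cap H)\le A\,m\quad\mbox{for all } H\in G(n,k).$$
\end{Prop}

\begin{proof}
Fix $\delta\ge1$ with $\tanh\delta\ge\lambda$. Write points of $\R^n$ as $x=(x_1,x')$ with
$x'\in\R^{n-1}$. Take the points $z_\omega$ from Lemma \ref{Lem:tree} and put
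$$\theta_\omega=\frac{(1,z_\omega)}{|(1,z_\omega)|},\qquad
\Sigma=\{\pm\epsilon^{-m}\theta_\omega:\ |\omega|=m\}.$$
Let $K_m$ be the closed $\delta$-neighborhood of the convex hull of $\Sigma$, both taken in the
hyperbolic sense. It is origin-symmetric, and it is $\lambda$-convex by Lemma \ref{Lem:parallel}.

First we estimate the volume. For distinct words $\omega,\omega'$ of length $m$, the sine of the
angle between $\theta_\omega$ and $\theta_{\omega'}$ is at least $|z_\omega-z_{\omega'}|/2$, which
is at least $2\epsilon^m$ by (b). So the points $\epsilon^{-m}\theta_\omega$ are at Euclidean
distance at least $2$ from each other. If $|x|=|y|$, then $\cosh d(X,Y)=1+|x-y|^2/2$, so their
hyperbolic distances exceed $1$. Thus $K_m$ contains $2^m$ disjoint hyperbolic balls of radius
$1/2$.

Next we estimate the sections. Let $b=\sinh(\delta+n)$ and $x\in K_m$. By Lemma \ref{Lem:hull}, $x$
is within hyperbolic distance $\delta+n$ of a segment $[0,\pm\epsilon^{-m}\theta_\omega]$ with
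$|\omega|=m$. The addition formula for $\sinh$ gives $|x|\le3b\epsilon^{-m}$. Also
$x=t(1,z_\omega)+y$ for some $t\in\R$ and $|y|\le b$, and therefore
\begin{equation}\label{eqn:tube}
|x'-x_1z_\omega|=|y'-y_1z_\omega|\le2b .
\end{equation}
If $|x_1|\le2b$, it follows that $|x|\le6b$. Otherwise
$2b\epsilon^{-l}\le|x_1|\le2b\epsilon^{-l-1}$ for some $0\le l\le m$. In that case (\ref{eqn:tube})
and (a) show that $x'/x_1\in Q_\eta$, where $\eta$ is the prefix of $\omega$ of length $l$. So $K_m$
is covered by the ball $\{|x|\le6b\}$ and the sets
$$W_\eta=\{x:\ 2b\epsilon^{-|\eta|}\le|x_1|\le2b\epsilon^{-|\eta|-1},\ \ x'/x_1\in Q_\eta\},
\qquad 0\le|\eta|\le m .$$

Let $H\in G(n,k)$. The set $\{z:\ (1,z)\in H\}$ is empty or is an affine subspace of dimension
$k-1\le n-2$. By (c), $H$ meets at most $5nm$ of the sets $W_\eta$. On $W_\eta$ we have
$|x-x_1(1,z_\eta)|\le4b/\epsilon$. Hence $W_\eta$ can be covered by $A_1\epsilon^{-|\eta|}$
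Euclidean unit balls, where $A_1$ depends only on $n$ and $\delta$. Also
$w\le\epsilon^{|\eta|}/(2b)$ on $W_\eta$. By (\ref{eqn:volume}), $\vol_k(W_\eta\cap H)$ is bounded
by a constant depending only on $n$ and $\delta$. The same is true for the ball $\{|x|\le6b\}$, and
the estimate follows.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{Thm:main}
Let $2\le k<n$ and $\lambda\ge0$.

{\rm (i)} If $\lambda\ge1$ and $k\le3$, then $C(n,k,\lambda)=1$.

{\rm (ii)} If $\lambda\ge1$ and $k\ge4$, then $1<C(n,k,\lambda)\le c^{\,n(n-k)/k}$, where $c$ is an
absolute constant.

{\rm (iii)} If $\lambda<1$, then $C(n,k,\lambda)=\infty$. This remains true if $L$ is required to be
a ball.
\end{Thm}

\begin{proof}
Part (i) and the upper bound in (ii) follow from Propositions \ref{Prop:affirmative} and
\ref{Prop:isomorphic}.

For the lower bound in (ii), take $K_0$ and $L_0$ from Theorem \ref{Thm:BZ}. Dilate $L_0$ slightly,
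and then approximate both bodies. We may thus assume that they are smooth with positive curvature,
that $|K_0|>|L_0|$, and that $|K_0\cap H|\le q|L_0\cap H|$ for all $H$ and some $q<1$. By Blaschke's
rolling theorem there is a number $\beta$ such that each of the two bodies lies in a supporting
Euclidean ball of radius $\beta$ at each of its boundary points. Regard $tK_0$ and $tL_0$ as subsets
of the Poincar\'e ball. Euclidean balls inside this model are hyperbolic balls, and the hyperbolic
radii of our supporting balls tend to $0$ uniformly as $t\to0$. So $tK_0$ and $tL_0$ are
$\lambda$-convex for small $t$. The density of $j$-dimensional volume in this model is
$2^j(1-|x|^2)^{-j}$, which tends to $2^j$ uniformly on the two bodies. Hence for small $t$ they
satisfy (\ref{eqn:sections}), while $\vol_n(tK_0)>\vol_n(tL_0)$.

For (iii), take $K_m$ from Proposition \ref{Prop:tree}, and let $L_m$ be the centered ball whose
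central $k$-dimensional sections have volume $Am$. Balls are horoconvex, hence $\lambda$-convex. The
volume of a $j$-dimensional ball of large radius $r$ is of order $e^{(j-1)r}$ for $j\ge2$. Therefore
$\vol_n(L_m)$ is of order $m^{(n-1)/(k-1)}$, and $\vol_n(K_m)/\vol_n(L_m)\to\infty$.
\end{proof}

The exponential growth in Proposition \ref{Prop:tree} cannot be improved when $\lambda>0$. Let
$V_\lambda(S)$ be the supremum of the volumes of origin-symmetric $\lambda$-convex bodies in $\Hy^n$
whose central $k$-dimensional sections all have volume at most $S$.

\begin{Thm}\label{Thm:growth}
Let $2\le k<n$ and $0<\lambda<1$. As $S\to\infty$,
$$V_1(S)\asymp S^{\frac{n-1}{k-1}},\qquad \log V_\lambda(S)\asymp S,$$
where the implied constants depend only on $n$ and $\lambda$.
\end{Thm}

\begin{proof}
The lower bounds are given by balls and by Proposition \ref{Prop:tree}. If $K$ is horoconvex and $r$
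is as in Lemma \ref{Lem:density}, then $B_r\subset K\subset B_{r+\log2}$. This gives the upper bound
for $V_1$.

Let $K$ be $\lambda$-convex, $\lambda=\tanh\delta$, with sections at most $S$. Let
$X_\pm=(\cosh R,\pm(\sinh R)\theta)$ be points of $K$ farthest from $O$; we may assume $R>2$. For
$|t|\le R-2$ the point $Y_t=(\cosh t,(\sinh t)\theta)$ equals $\alpha X_++\beta X_-$, where
$\alpha,\beta\ge0$ and $\alpha+\beta=\cosh t/\cosh R\le1/2$. Hence
$\langle Y_t,U\rangle\le\frac12\sinh\delta$ for every set (\ref{eqn:equidistant}) that contains $K$.
It follows that $K$ contains the ball about $Y_t$ of radius
$$\delta_1=\delta-\operatorname{arsinh}\left(\tfrac12\sinh\delta\right)>0 .$$
A section by a plane $H\ni\theta$ therefore contains at least $(R-2)/\delta_1$ disjoint open
$k$-dimensional balls of radius $\delta_1$. So $R\le2+A_2S$, with $A_2$ depending only on $n$ and
$\lambda$. Since $K\subset B_R$, the upper bound for $V_\lambda$ follows.
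\end{proof}

Finally, we find the exact size at which the comparison by three-dimensional sections breaks down.

\begin{Thm}\label{Thm:radius}
Let $n\ge4$, $k=3$, $\lambda\ge0$ and $R>0$. Condition (\ref{eqn:sections}) implies
$\vol_n(K)\le\vol_n(L)$ for all origin-symmetric $\lambda$-convex bodies $K,L\subset B_R$ if and
only if $\tanh R\le\lambda$.
\end{Thm}

\begin{proof}
Sufficiency is contained in Proposition \ref{Prop:affirmative}. Suppose that $\tanh R>\lambda$, and
choose $\delta<R$ with $\tanh\delta>\lambda$. In the Klein model $y=x/x_0$, take a smooth
origin-symmetric convex body of revolution $M$ about the $e_n$-axis, whose boundary coincides near
the plane $y_n=0$ with a cylinder of radius $\tanh r_0>0$. Take $M$ so small that it lies in the
interior of $B_{R-\delta}$. Let $L$ be its closed $\delta$-neighborhood. Then $L$ is a smooth body
of revolution in the interior of $B_R$, and it is $(\tanh\delta)$-convex by Lemma
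\ref{Lem:parallel}.

Let $u\perp e_n$ be a unit vector. The generator of the cylinder through $(\tanh r_0)u$ lies in the
supporting hyperplane $\langle X,U\rangle=0$ of $M$, where $U=(\sinh r_0,(\cosh r_0)u)$. Its points
$X$ give the points $(\cosh\delta)X+(\sinh\delta)U$ of $\partial L$, whose product with $U$ is
$\sinh\delta$. In our model these points have the form $\varrho(t)u+te_n$, where
$$\varrho(t)\cosh r_0-\sqrt{1+\varrho(t)^2+t^2}\,\sinh r_0=\sinh\delta .$$
Differentiating, we get $\varrho'(0)=0$ and
$$\varrho''(0)\left(\sqrt{1+\varrho(0)^2}\,\cosh r_0-\varrho(0)\sinh r_0\right)=\sinh r_0 .$$
So $\varrho''(0)>0$. For small $t$ the function $A_{L,e_n}(t)$ is a positive multiple of
$\varrho(t)^{n-1}$, and therefore $A_{L,e_n}''(0)>0$.

Let $g$ be the function from Lemma \ref{Lem:Fourier}. As in \cite{Zv} and \cite{Y2}, define an
origin-symmetric star body $K$ by
$$\int_{\rho_L(\theta)}^{\rho_K(\theta)}\frac{s^2\,ds}{\sqrt{1+s^2}}=\tau g(\theta),\qquad
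\theta\in S^{n-1}.$$
As $\tau\to0^+$, $\rho_K\to\rho_L$ in $C^2(S^{n-1})$. By Lemma \ref{Lem:open}, for small $\tau>0$
the body $K$ is $\lambda$-convex, and it lies in $B_R$. For every $H\in G(n,3)$,
$$\vol_3(K\cap H)-\vol_3(L\cap H)=\tau\int_{S^{n-1}\cap H}g\,d\theta\le0 .$$
On the other hand, $s^{n-3}$ is increasing. So, whichever of $\rho_K(\theta)$ and $\rho_L(\theta)$
is larger,
$$\int_{\rho_L(\theta)}^{\rho_K(\theta)}\frac{s^{n-1}\,ds}{\sqrt{1+s^2}}
\ge\tau\rho_L^{n-3}(\theta)g(\theta).$$
Integrating over the sphere, we obtain $\vol_n(K)>\vol_n(L)$.
\end{proof}

\begin{thebibliography}{WWW}

\bibitem[BGR]{BGR}
A.A.Borisenko, E.Gallego, A.Revent\'os, {\it Relation between area and volume for $\lambda$-convex
sets in Hadamard manifolds}, Differential Geom. Appl. {\bf 14} (2001), 267--280.

\bibitem[BM]{BM}
A.A.Borisenko, V.Miquel, {\it Total curvatures of convex hypersurfaces in hyperbolic space},
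Illinois J. Math. {\bf 43} (1999), 61--78.

\bibitem[BZ]{BZ}
J.Bourgain, G.Zhang, {\it On a generalization of the Busemann-Petty problem}, Convex geometric
analysis, Math. Sci. Res. Inst. Publ. {\bf 34}, Cambridge Univ. Press, 1999, 65--76.

\bibitem[G]{G}
R.J.Gardner, {\it A positive answer to the Busemann-Petty problem in three dimensions}, Annals of
Math. {\bf 140} (1994), 435--447.

\bibitem[GKS]{GKS}
R.J.Gardner, A.Koldobsky, T.Schlumprecht, {\it An analytic solution to the Busemann-Petty problem
on sections of convex bodies}, Annals of Math. {\bf 149} (1999), 691--703.

\bibitem[KL]{KL}
B.Klartag, J.Lehec, {\it Affirmative resolution of Bourgain's slicing problem using Guan's bound},
Geom. Funct. Anal. {\bf 35} (2025), 1147--1168.

\bibitem[K]{K}
A.Koldobsky, {\it A functional analytic approach to intersection bodies}, Geom. Funct. Anal.
{\bf 10} (2000), 1507--1526.

\bibitem[LLX]{LLX}
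C.Lin, Y.-D.Liu, G.Xiong, {\it An affirmative solution to the generalized Busemann-Petty problem
with subspace dimensions $2$ and $3$}, arXiv:2608.05621 (2026).

\bibitem[L]{L}
E.Lutwak, {\it Intersection bodies and dual mixed volumes}, Advances in Math. {\bf 71} (1988),
232--261.

\bibitem[MP]{MP}
V.D.Milman, A.Pajor, {\it Isotropic position and inertia ellipsoids and zonoids of the unit ball of
a normed $n$-dimensional space}, Lecture Notes in Math. {\bf 1376}, Springer, 1989, 64--104.

\bibitem[R]{R}
J.G.Ratcliffe, {\it Foundations of hyperbolic manifolds}, Springer-Verlag, New York, 1994.

\bibitem[RZ]{RZ}
B.Rubin, G.Zhang, {\it Generalizations of the Busemann-Petty problem for sections of convex
bodies}, J. Funct. Anal. {\bf 213} (2004), 473--501.

\bibitem[SS]{SS}
P.Shmerkin, V.Suomala, {\it Spatially independent martingales, intersections, and applications},
Mem. Amer. Math. Soc. {\bf 251} (2018), no. 1195.

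\bibitem[Y1]{Y1}
V.Yaskin, {\it The Busemann-Petty problem in hyperbolic and spherical spaces}, Advances in Math.
{\bf 203} (2006), 537--553.

\bibitem[Y2]{Y2}
V.Yaskin, {\it A solution to the lower dimensional Busemann-Petty problem in the hyperbolic space},
J. Geom. Anal. {\bf 16} (2006), 735--745; arXiv:math/0503289.

\bibitem[Zh1]{Zh1}
G.Zhang, {\it Sections of convex bodies}, Amer. J. Math. {\bf 118} (1996), 319--340.

\bibitem[Zh2]{Zh2}
G.Zhang, {\it A positive solution to the Busemann-Petty problem in $\R^4$}, Annals of Math.
{\bf 149} (1999), 535--543.

\bibitem[Zv]{Zv}
A.Zvavitch, {\it The Busemann-Petty problem for arbitrary measures}, Math. Ann. {\bf 331} (2005),
867--887.

\end{thebibliography}
\end{document}
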